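\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}

\title{Spectral Characterization of Solvable Rational Potentials\\ and Exceptional Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solvable rational extensions of the radial oscillator and Scarf I potentials are characterized by their spectrum alone. A rational extension that shares infinitely many levels with the conventional potential is shown to arise from a conventional potential by a finite Darboux--Crum transformation. It then shares all but finitely many levels, and the corresponding wavefunctions are given by exceptional Laguerre or Jacobi polynomials. Nothing is assumed about the wavefunctions, the monodromy, or the number, position and order of the complex poles. In addition, every real rational potential whose spectrum is equidistant up to finitely many levels is shown to come from a Wronskian of Laguerre functions. This answers a question raised by Chalykh and Veselov in 2004.
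\end{abstract}

\noindent\emph{Key words:} Schr\"odinger equation; exactly solvable potentials; supersymmetry; exceptional orthogonal polynomials; inverse spectral problems

\section{Introduction}

Supersymmetric quantum mechanics makes it possible to add rational terms to a solvable potential while changing only finitely many of its levels. Quesne \cite{Q} did this for the radial oscillator and Scarf I potentials, with denominators built from a linear or quadratic polynomial. The resulting wavefunctions contain the exceptional polynomials of \cite{GKM} and their quadratic analogues. The construction was then extended to arbitrary degree \cite{OS1} and to Darboux--Crum transformations of arbitrary order \cite{GKM2,OS2}.

Two kinds of converse are known. In the first, the eigenfunctions are assumed to be polynomials up to a fixed factor. Garc\'ia-Ferrero, G\'omez-Ullate and Milson proved that the operator is then a Darboux transform of a classical one \cite{GGM1}, and classified the Jacobi case \cite{GGM2}. In the second, which goes back to Duistermaat and Gr\"unbaum \cite{DG}, all solutions are assumed to be meromorphic at the poles. Oblomkov \cite{Ob} treated the harmonic oscillator in this way. Zhou \cite{Z} recently treated the even extensions of the radial oscillator, proving a conjecture of Masoero and Ruzza \cite{MR}.

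The physical question is whether the spectrum forces either assumption. Without rationality it does not, since the isospectral class of the oscillator is infinite-dimensional \cite{MT}. Chalykh and Veselov \cite{CV} asked for all singular rational potentials with an equidistant spectrum on a half-line, and conjectured that the radial oscillator is the only one. The strictly isospectral potentials of \cite{Q} contradict that conjecture, but to our knowledge the classification has remained open.

Here we remove both assumptions. Theorems~\ref{thm:osc} and~\ref{thm:scarf} show that a rational extension of either potential has only finitely many levels in common with it, unless it is a Darboux--Crum transform. Corollary~\ref{cor:CV} answers the question of \cite{CV}, on any interval and with no assumption of symmetry or growth.

We work with subdominant solutions and Stokes multipliers in the manner of Sibuya \cite{Si}, Voros \cite{Vo}, and Dorey and Tateo \cite{DT}. For Laguerre Wronskians these data are computed in \cite{MR}; we go in the opposite direction. The comparison of two directions of summation in Section~\ref{sec:mono} is suggested by the discontinuity formula of exact WKB analysis \cite{DDP}. The comparison of fundamental systems by Liouville's theorem is familiar from inverse spectral theory \cite{Be}.

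Section~\ref{sec:osc} deals with the radial oscillator and Section~\ref{sec:scarf} with Scarf I. Some comments follow in Section~\ref{sec:final}. The WKB estimates and uniqueness theorems are collected in two appendices.

Throughout, $H=-d^2/dx^2+V$, $E=k^2$, and $W(f,g)=fg'-f'g$. Estimates in a sector refer to large $|k|$ and are uniform in closed subsectors; $c$ and $C$ are positive constants. A solution is \emph{of type} $\pm$ on a set if $f'/f=\pm ik(1+o(1))$ in a fixed complex neighbourhood of that set. We often use the identity
\begin{equation}\label{pl}
W(f_1,f_2)W(g_1,g_2)=W(f_1,g_1)W(f_2,g_2)-W(f_1,g_2)W(f_2,g_1).
\end{equation}

\section{Radial oscillator potential}\label{sec:osc}

For frequency $\omega=2$, the radial oscillator potential is
\[
V^0(x)=x^2+\frac{\alpha^2-\frac14}{x^2}.
\]
A superscript $0$ will mark quantities attached to it. For every real $\alpha$, the functions
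\[
\xi_n=x^{\alpha+\frac12}e^{-x^2/2}L_n^{(\alpha)}(x^2),\qquad
\eta_n=x^{\alpha+\frac12}e^{x^2/2}L_n^{(\alpha)}(-x^2)
\]
solve the Schr\"odinger equation at the energies $4n+2\alpha+2$ and $-(4n+2\alpha+2)$, respectively. By a \emph{Laguerre extension} we mean a potential
\begin{equation}\label{lag}
V=V^0-2(\ln\cW)'',\qquad \cW=W(\xi_{n_1},\dots,\xi_{n_N},\eta_{m_1},\dots,\eta_{m_N}),\qquad N\ge0,
\end{equation}
where the $2N$ energies are distinct. It is even and rational. The parameter $\alpha$ may be negative and need not describe the behaviour of $V$ at the origin.

\begin{theorem}\label{thm:osc}
Let $V=x^2+O(1/x)$, $x\to\infty$, be a real rational function with no pole on $(x_0,\infty)$, where $-\infty\le x_0<\infty$. Let $H$ be a self-adjoint realization on this interval that is bounded below. Assume one of the following.
\begin{itemize}
\item[(a)] The spectrum contains an infinite arithmetic progression.
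\item[(b)] Infinitely many eigenvalues are congruent modulo $4$. Moreover, either $x_0=-\infty$, or else $x_0=0$, $V$ is even with at most a double pole at $0$, and $H$ is the Friedrichs realization.
\end{itemize}
Then $x_0\in\{0,-\infty\}$ and $V$ is a Laguerre extension. If $x_0=-\infty$, one can take $\alpha\in\frac12+\Z$. If $x_0=0$, one can choose $\alpha$ so that the large eigenvalues are exactly the numbers $4\nu+2\alpha+2$, with wavefunctions $W(\xi_{n_1},\dots,\eta_{m_N},\xi_\nu)/\cW$.

Conversely, if a Laguerre extension has no pole on $(0,\infty)$, or on $\R$, its large Friedrichs eigenvalues form a progression of step $4$, or $2$, respectively.
\end{theorem}

Case (b) covers every extension $V^0(x)+V_{\rm rat}(x^2)$ of the kind sought in \cite{Q}, whatever the denominator of $V_{\rm rat}$.

\begin{corollary}\label{cor:CV}
Let $V$ be any real rational function, and let $H$ be a self-adjoint realization, bounded below, on an open interval free of poles. Suppose that the spectrum is discrete and differs from an infinite arithmetic progression by a finite set. Then, after affine changes of $x$ and $E$, the interval is $(0,\infty)$ or $\R$, and $V$ is a Laguerre extension.
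\end{corollary}

\subsection{Stokes multipliers}

Choose $X$ so large that all poles, and $x_0$ if it is finite, lie in $|x|<X$. For $j\in\Z$ put
\[
E_j=(-1)^jE,\qquad \zeta_j=e^{i\pi(E_j-1)/4},\qquad \zeta=\zeta_0 .
\]
On the universal cover of $|x|\ge X$ there is a unique solution $\psi_j$, entire in $E$, such that
\[
\psi_j\sim s^{(E_j-1)/2}e^{-s^2/2},\qquad s=i^{-j}x\to\infty,\quad |\arg s|<3\pi/4
\]
(see \cite[Ch.~7]{Ol} and \cite{Si}). Comparing the asymptotics gives $W(\psi_j,\psi_{j+1})=2i^{1-j}\zeta_j$, and hence
\begin{equation}\label{st}
\zeta_j^{-1}\psi_{j+1}+\zeta_j\psi_{j-1}=\sigma_j\psi_j,\qquad W(\psi_{j-1},\psi_{j+1})=2i^{1-j}\sigma_j .
\end{equation}
The multipliers $\sigma_j(E)$ are entire, and $\sigma_{j+4}=\sigma_j$. We normalize by
\[
y_j=\Gamma\bigl(\tfrac12-\tfrac{E_j}4\bigr)\psi_j,\qquad
\tau_j=\frac1{2\pi}\Gamma\bigl(\tfrac12+\tfrac{E_j}4\bigr)^2\sigma_j ,
\]
so that \eqref{st} becomes
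\begin{equation}\label{st2}
\zeta_j^{-1}y_{j+1}+\zeta_jy_{j-1}=2\cos(\pi E_j/4)\,\tau_jy_j,\qquad W(y_{j-1},y_{j+1})=4\pi i^{1-j}\tau_j .
\end{equation}

Apply Lemma~\ref{lem:wkb}(a) in the variable $s$. It shows that $\psi_j$ has order at most $1$ in $E$, and that
\begin{equation}\label{asy}
y_j=\sqrt{2\pi/\kappa_j}\,\exp(-i^{-j}\kappa_jx)(1+o(1)),\qquad \kappa_j=\sqrt{-E_j},\quad E_j\notin[0,\infty),
\end{equation}
when $y_j$ is continued along a pole-free half-line $x+i^j[0,\infty)$. The formula may be differentiated in $x$. Evaluating the Wronskian in \eqref{st2} at $x=i^jX$, we get
\begin{equation}\label{tau}
\tau_j\to1,\qquad E_j\notin(-\infty,0].
\end{equation}

Call a function \emph{tame} in a sector if it is holomorphic and $O(e^{C|k|})$ there. By Lemma~\ref{lem:wkb}(c), $y_j$ and $y_j'$ are tame for $E_j\notin[0,\infty)$ after continuation along any fixed path. Write $F\approx G$ if $F-G=O(e^{-c|E|})$. Property (U1) of Appendix~\ref{app:B}, in the variable $E$, gives the principle on which this section rests:
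\begin{equation}\label{P}
\text{a function tame in a cut $E$-plane and $\approx0$ on one ray of it vanishes identically.}
\end{equation}
Off the real axis, one term on the left of \eqref{st2} is negligible. With $\varpi=e^{i\pi/4}$ we find, for odd $j$,
\begin{equation}\label{ov}
\begin{aligned}
y_{j-1}&\approx\varpi\tau_jy_j,&\tau_{j-1}\tau_j&\approx1&&(\Im E>0),\\
y_{j+1}&\approx\varpi^{-1}\tau_jy_j,\quad&\tau_j\tau_{j+1}&\approx1&&(\Im E<0).
\end{aligned}
\end{equation}
In particular, by \eqref{P},
\begin{equation}\label{sym}
\sigma_1=\sigma_{-1}\iff\sigma_0=\sigma_2 .
\end{equation}

For $V^0$, let $\varphi_\alpha=x^{\alpha+1/2}e^{-x^2/2}\,{}_1F_1(\frac{1+\alpha}2-\frac E4;1+\alpha;x^2)/\Gamma(1+\alpha)$. Kummer's formulas give
\begin{equation}\label{cl}
W(\varphi_\alpha,\psi_j^0)=\frac{-2\,i^{\,j(\alpha-1/2)}}{\Gamma(\frac{1+\alpha}2-\frac{E_j}4)},\qquad
\sigma_j^0=\frac{2\pi}{\Gamma(\frac{1+\alpha}2+\frac{E_j}4)\Gamma(\frac{1-\alpha}2+\frac{E_j}4)} .
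\end{equation}
Consequently $\sigma_0^0\sigma_1^0=2\cos(\pi E/2)+2\cos\pi\alpha$.

\subsection{Determination of the potential}

We start with a standard observation (compare \cite{Cr,Ob}), valid for any two analytic potentials.

\begin{lemma}\label{lem:int}
Suppose that $f\mapsto af+bf'$ maps solutions of $H^0f=Ef$ to solutions of $H\psi=E\psi$. Suppose also that $a(x,E)$ and $b(x,E)$ are polynomials in $E$, with $a$ monic of degree $N$ and $\deg b<N$. Then this map is induced by a differential operator $\hat A$ of order $2N$ with $H\hat A=\hat AH^0$. If $\cW$ is the Wronskian of a basis of $\ker\hat A$, then $V=V^0-2(\ln\cW)''$.
\end{lemma}

\begin{proof}
Write $a=\sum a_mE^m$, $b=\sum b_mE^m$, and put $\hat A=\sum(a_m+b_m\partial)(H^0)^m$. The operator $H\hat A-\hat AH^0$ annihilates the solutions at all energies, so it is zero. Now $\pm\hat A=\partial^{2N}-(\ln\cW)'\partial^{2N-1}+\cdots$, and the terms of order $2N$ in the intertwining relation give $V$.
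\end{proof}

\begin{proposition}\label{prop:rig}
Suppose that $\sigma_1=\sigma_{-1}$ and $\sigma_0\sigma_1=2\cos(\pi E/2)+2\cos\pi\alpha_0$ with $\alpha_0$ real. Then $V$ has the form \eqref{lag} with $\alpha\in\alpha_0+2\Z$. The corresponding operator $\hat A$ satisfies $\hat A\psi_j^0=p_j(E)\psi_j$, where $p_j$ is a nonzero polynomial depending only on the parity of $j$.
\end{proposition}

\begin{proof}
By \eqref{sym}, $\sigma_{j+2}=\sigma_j$ for all $j$. The zeros of $\sigma_0\sigma_1$ are real. By \eqref{tau}, those of $\sigma_0$ are bounded above and those of $\sigma_1$ are bounded below. Choose $\alpha\in\alpha_0+2\Z$ so negative that $\sigma_0$ has no zero in $E\ge2|\alpha|$ and $\sigma_1$ has none in $E\le-2|\alpha|$. The meromorphic function
\[
r=\sigma_0/\sigma_0^0=\sigma_1^0/\sigma_1
\]
tends to $1$ in all directions, by \eqref{tau}. Hence $r=p_0/p_1$, with coprime monic polynomials of a common degree $N$.

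By \eqref{cl} and the choice of $\alpha$, all zeros and poles of $r$ lie in $|E|<2|\alpha|$. In that range the zeros of $\sigma_1^0$ and of $\sigma_0^0$ are simple, and have the forms $4n+2\alpha+2$ and $-(4m+2\alpha+2)$, respectively, with $n,m\ge0$. So the zeros of $p_0$ are simple, and $\psi_0^0$ is proportional to some $\xi_n$ at each of them. Likewise the zeros of $p_1$ are simple, and $\psi_1^0$ is proportional to some $\eta_m$ at each of them.

Define a linear map between the solution spaces by $\psi_j^0\mapsto p_j\psi_j$ for $j=0,1$. By \eqref{st} and the definition of $r$, the same formula then holds for all $j$. The map has the form $f\mapsto af+bf'$, where
\[
a=\frac{p_0\psi_0(\psi_1^0)'-p_1\psi_1(\psi_0^0)'}{2i\zeta},\qquad
b=\frac{p_1\psi_1\psi_0^0-p_0\psi_0\psi_1^0}{2i\zeta}.
\]
These functions are entire in $E$, of order at most $1$.

For $\Im E<0$ we may rewrite them in terms of $y_0$, $y_1$, $y_0^0$, $y_1^0$. The denominator becomes $W(y_0^0,y_1^0)=2\pi i\zeta/\cos(\pi E/4)$, which has a nonzero limit. Thus $a$ and $b$ are tame for $\Im E<0$. The pair $j=-1,0$ gives the same for $\Im E>0$. By the Phragm\'en--Lindel\"of principle, $a$ and $b$ have order at most $\frac12$.

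Now take $x$ near $X(1+i)$ and $\Im E<0$. Then \eqref{asy} applies to all four functions, and $y_0$, $y_1$ have opposite exponents. Therefore $a=E^N(1+o(1))$ and $b=o(|E|^{N-1/2})$. Apply Phragm\'en--Lindel\"of again, in the two sectors bounded by the rays $\arg E=-\pi/4$ and $\arg E=-3\pi/4$. It follows that $a$ and $b$ are polynomials as in Lemma~\ref{lem:int}.

The kernel of $\hat A$ contains the $2N$ functions $\xi_n$, $\eta_m$ found above. Their energies are distinct, so they form a basis. This proves \eqref{lag} near $X(1+i)$, and hence everywhere.
\end{proof}

\subsection{Arithmetic progressions on a half-line}\label{sec:half}

Let $x_0$ be finite. We need a solution $\varphi(x,E)\not\equiv0$ that satisfies the boundary condition at $x_0$, is real for real $E$, and is entire and $O(e^{C|k|})$ in $E$.

Since $H$ is bounded below, the equation is not oscillatory at $x_0$. Since $V$ is rational, this forces $V\ge-1/(4t^2)-C/t$ on $(x_0,X)$, where $t=x-x_0$. Comparison with the radial Laplacian on a disc shows that the $n$th eigenvalue on $(x_0,X)$ is at least $cn^2-C$. The Weyl function of this interval at $X$ is therefore, by Krein's theorem \cite[Ch.~VII, Theorem~1]{Le}, a quotient of two real products of genus zero that are $O(e^{C|k|})$. We take these products as the Cauchy data of $\varphi$ at $X$.

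Put $Q_j=W(\varphi,\psi_j)$ and $u_j=W(\varphi,y_j)$. The function $u_j$ is tame for $E_j\notin[0,\infty)$. The zeros of $Q_0$ are the eigenvalues, and $Q_{-j}(E)=\overline{Q_j(\bar E)}$.

Assume (a). By \eqref{st2}, $u_1+\zeta^2u_{-1}$ vanishes at $E_*+dn$, $n=0,1,\dots$, for some large $E_*$ and some $d>0$. Doubling $d$ if necessary, write $e^{i\pi d/2}=e^{i\vartheta}$ with $|\vartheta|<\pi$. Carlson's theorem (U2) gives
\[
u_1(E_*+dt)+\zeta(E_*)^2e^{i\vartheta t}u_{-1}(E_*+dt)=0,\qquad \Re t\ge0 .
\]
If $\vartheta\ne0$, then $u_1\approx0$ on some ray, so $u_1\equiv u_{-1}\equiv0$ by \eqref{P}. This is impossible because $\sigma_0\not\equiv0$. Hence
\begin{equation}\label{key}
Q_1=\gamma Q_{-1}\qquad\text{for a constant }\gamma=e^{i\pi(\alpha_0-1/2)},\quad\alpha_0\in\R .
\end{equation}

We now derive the conclusions of the theorem from \eqref{key} alone. By \eqref{ov}, for $\Im E>0$,
\[
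\tau_{-1}u_0-\gamma\tau_1u_{-2}\approx\varpi\tau_1\tau_{-1}(u_1-\gamma u_{-1})=0 .
\]
The left side is tame for $E\notin[0,\infty)$, so it vanishes. In the same way, the lower half-plane gives $\tau_{-1}u_2=\gamma\tau_1u_0$. With $\lambda=\sigma_1/\sigma_{-1}$, we have obtained
\[
Q_2=\gamma\lambda Q_0,\qquad Q_0=\gamma\lambda Q_{-2},\qquad Q_2Q_{-2}=Q_0^2 .
\]
The zeros of $Q_0$ are real, and $Q_2$ and $Q_{-2}$ have the same multiplicity at each real point. So $Q_2$ and $Q_0$ have the same zeros with the same multiplicities. Thus $\lambda$ is entire, without zeros, and of order at most $1$. By \eqref{tau}, $\lambda\equiv1$.

The relations \eqref{st} for $j=0$ and $j=-1$ now read
\begin{equation}\label{qq}
\sigma_0Q_0=(\gamma\zeta^{-1}+\zeta)Q_{-1},\qquad
\sigma_1Q_{-1}=(\zeta_1^{-1}+\gamma^{-1}\zeta_1)Q_0 .
\end{equation}
Since $\zeta\zeta_1=-i$, their product gives $\sigma_0\sigma_1=2\cos(\pi E/2)+2\cos\pi\alpha_0$. Proposition~\ref{prop:rig} applies, and $V$ is a Laguerre extension.

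For large positive $E$ we have $\sigma_0\ne0$, and so $Q_{-1}\neq0$ by \eqref{key}. By \eqref{qq}, the large eigenvalues are exactly the solutions of $\zeta^2=-\gamma$, namely $E=4\nu+2\alpha+2$. The wavefunction there is $\psi_0\propto\hat A\xi_\nu$.

It remains to locate $x_0$. For generic $E$, equations \eqref{key} and \eqref{cl} give
\[
\varphi\propto\psi_1-\gamma\psi_{-1}\propto\hat A(\psi_1^0-\gamma\psi_{-1}^0)\propto\hat A\varphi_\alpha .
\]
Suppose $x_0\ne0$. By \eqref{lag}, either $V$ is regular at $x_0$, or $V\sim2m(x-x_0)^{-2}$ with $m\ge1$, which is the limit-point case. In both cases the boundary condition is a fixed linear condition on the Laurent coefficients of $\hat A\varphi_\alpha$ at $x_0$. It takes the form
\[
c_1(E)\varphi_\alpha(x_0,E)+c_2(E)\varphi_\alpha'(x_0,E)=0,
\]
where $c_1$, $c_2$ are polynomials. They are not both zero, because $\hat A$ is bijective on solutions for generic $E$. But for $0<\arg E<\pi$, \eqref{asy} shows that $\varphi_\alpha\propto y_1^0-\gamma y_{-1}^0$ has logarithmic derivative $-i\sqrt E(1+o(1))$ at $|x_0|$. This is not a rational function of $E$. Hence $x_0=0$.

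\subsection{Infinitely many common levels}\label{sec:inf}

We turn to case (b), and to case (a) on the whole line. If $x_0=-\infty$, put $\epsilon=0$. Otherwise choose $\epsilon>0$ so that the strip $0<\Im x\le2\epsilon$ contains no pole. Continue $\psi_j$ from the ray $\arg x=0$, and $\tilde\psi_j:=\psi_{j+2}$ from the ray $\arg x=\pi$, along the line $\Im x=\epsilon$. Put $\tilde y_j=y_{j+2}$ in the same sense, and
\[
w_{j,m}=W(y_j,\tilde y_m),\qquad j\equiv m\pmod 2 .
\]
This function is tame for $E_j\notin[0,\infty)$. By \eqref{pl} and \eqref{st2},
\begin{equation}\label{un}
w_{1,1}w_{-1,-1}-w_{1,-1}w_{-1,1}=16\pi^2\tau_0\tau_2 .
\end{equation}

In the half-line case $V$ is even, so $\tilde\psi_j(x)=\psi_j(-x)$ and $\sigma_0=\sigma_2$. Also $\varphi$ is $x^{l+1}$ times an even series, for some real $l$. Continuing $\varphi$ above the origin, we get
\begin{equation}\label{turn}
W(\varphi,\tilde\psi_j)=-\mu Q_j,\qquad\mu=e^{i\pi(l+1)} .
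\end{equation}

\emph{Step 1: Gevrey expansions.} Define
\[
t_j^\pm=4\pi(-i)^j\tau_{j\pm1}/w_{j,j},\qquad T_j=t_j^+t_j^-,
\]
for $j=0$ in the sector $0<\arg k<\pi$, and for $j=1$ in a small sector $|\arg k|<\delta$. Let $\cC$ be the rectangle with vertices $\pm X+i\epsilon$, $\pm X+iX$, run counterclockwise from $-X+i\epsilon$.

The solution $y_j$ is of type $+$ along the first three sides, and $\tilde y_j$ is of type $-$ along the fourth. This follows from \eqref{asy}, except for $y_1$ on the bottom side. That side is reached from the right side along slightly descending segments, to which Lemma~\ref{lem:wkb}(b) applies if $\delta$ is small.

The Wronskian of these two solutions is $w_{j,j}$ at the lower left vertex and $4\pi(-i)^j\tau_{j+1}$ at the upper left vertex. By Lemma~\ref{lem:gev}(b), $t_0^+$ and $t_1^+$ have one and the same Gevrey expansion $1+O(1/k)$. The substitution $x\to-x$ gives the same statement for $t_0^-$ and $t_1^-$. So $T_0$ and $T_1$ have a common Gevrey expansion $\hat T$, and $w_{j,j}\to4\pi(-i)^j$.

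\emph{Step 2: $\hat T=1$.} Consider first the whole line, with $k>0$. By \eqref{st2}, at an eigenvalue,
\[
\zeta^{-2}w_{1,1}+\zeta^2w_{-1,-1}+w_{1,-1}+w_{-1,1}=0 .
\]
At a point $i\eta$ with small $\eta>0$, both $y_1$ and $\tilde y_{-1}$ are $O(e^{-\eta k})$, by \eqref{asy} and Lemma~\ref{lem:wkb}(b). Hence $w_{1,-1}$ and its conjugate $w_{-1,1}$ are $O(e^{-ck})$. Also $w_{-1,-1}=\overline{w_{1,1}}\to4\pi i$. Therefore $\zeta^4\to1$ along the eigenvalues.

A progression of eigenvalues must then have its step in $2\Z$, so that (a) implies (b). Along eigenvalues congruent modulo $4$, $\zeta^4$ is constant, hence equal to $1$. There $w_{1,1}+w_{-1,-1}=O(e^{-ck})$, and \eqref{un} gives $T_1=1+O(e^{-ck})$. Thus $\hat T=1$.

On the half-line, $\varphi$ is of type $-$ at $-X+i\epsilon$ for $k>0$, by Lemma~\ref{lem:wkb}(b),(d). The solution $y_1$ is of type $+$ along all of $\cC$, and returns as $\tilde y_{-1}$. By Lemma~\ref{lem:gev}(b), the ratio $W(\varphi,\tilde y_{-1})/W(\varphi,y_1)$ has the same expansion as $t_1^+$. At a large eigenvalue this ratio equals $-\mu Q_{-1}/Q_1=\mu\zeta^{-2}$, which is constant along our sequence. So the expansion of $t_1^+$ is $1$. Since $t_1^-=t_1^+$, again $\hat T=1$.

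\emph{Step 3: exact identities.} Steps 1 and 2 give $T_j-1=O(e^{-c|k|})$. By \eqref{ov},
\[
w_{0,0}\approx i\tau_1\tau_{-1}w_{1,1}\quad(\Im E>0),\qquad
w_{0,0}\approx-i\tau_1\tau_{-1}w_{-1,-1}\quad(\Im E<0).
\]
Hence $T_0\approx T_1$ for $0<\arg k<\delta$. The two sectors together have opening $\pi+\delta$, so the relative Watson lemma (U3) gives $T_j\approx1$. Applying \eqref{P} three times, we obtain
\[
w_{0,0}^2=16\pi^2\tau_1\tau_{-1},\qquad w_{1,1}^2=w_{-1,-1}^2=-16\pi^2\tau_0\tau_2 .
\]
The limits $w_{1,1}\to-4\pi i$ and $w_{-1,-1}\to4\pi i$ show that $w_{-1,-1}=-w_{1,1}$. Then \eqref{un} gives $w_{1,-1}w_{-1,1}\equiv0$. By the definition of $t_1^\pm$, this means that
\begin{equation}\label{alt}
\tilde\psi_{-1}=t_1^+\psi_1\qquad\text{or}\qquad\psi_{-1}=t_1^-\tilde\psi_1 .
\end{equation}

\emph{Step 4: conclusion.} On the half-line, $t_1^+=t_1^-$ and $T_1=1$, so $t_1^\pm=1$. Either alternative in \eqref{alt}, combined with \eqref{turn}, gives \eqref{key}. Section~\ref{sec:half} then finishes the proof.

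On the line, both alternatives hold, by complex conjugation. The factors $t_1^\pm$ are then entire, without zeros, and of order at most $1$. They tend to $1$ in a sector, so they equal $1$. Hence $\tau_0=\tau_2$ and $w_{1,1}=-4\pi i\tau_0$. By \eqref{sym}, $\tau_1=\tau_{-1}$, and so $w_{0,0}=4\pi\tau_1$. Finally, \eqref{st2} gives
\[
4\cos^2(\pi E/4)\,\tau_0^2\,w_{0,0}=(\zeta^{-2}-\zeta^2)w_{1,1},
\]
which is the identity $\sigma_0\sigma_1=2\cos(\pi E/2)$. Proposition~\ref{prop:rig} applies with $\alpha_0=\frac12$.

\subsection{The converse and the corollary}

Let $V$ be a Laguerre extension with no pole on $(0,\infty)$. For generic $E$, its solutions are the images of those of $H^0$ under Crum's operator, which has rational coefficients. They are therefore unbranched away from the origin, and their exponents at the origin are real. In particular $\tilde\psi_{-1}=\psi_1$, and \eqref{turn} gives $Q_1=-\mu Q_{-1}$. As in \eqref{qq}, the large eigenvalues are exactly the solutions of $\zeta^2=\mu$, a progression of step $4$. On the line, use the odd and even solutions, for which $\mu=-1$ and $\mu=1$. Theorem~\ref{thm:osc} is proved.

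For Corollary~\ref{cor:CV}, count the eigenvalues below $E$. A bounded part of the interval contributes $O(E^{1/2})$, as in Section~\ref{sec:half}. At an infinite end, discreteness requires $V\sim c|x|^m$ with $c>0$ and $m\ge1$. By Weyl's law, such an end contributes a quantity of exact order $E^{1/2+1/m}$. Linear growth of the count therefore forces an infinite end and $m=2$. Affine changes give $V=x^2+O(1/x)$ on an interval $(x_0,\infty)$, and Theorem~\ref{thm:osc}(a) applies.

\section{Scarf I potential}\label{sec:scarf}

On $-\frac\pi2<x<\frac\pi2$, the Scarf I potential
\[
V_{A,B}(x)=[A(A-1)+B^2]\sec^2x-B(2A-1)\sec x\tan x
\]
has the levels $(A+\nu)^2$, $\nu=0,1,\dots$. We put $z=\sin x$, $\alpha=A-B-\frac12$ and $\beta=A+B-\frac12$. We assume $\alpha,\beta\ge0$ and use the Friedrichs realization. In this section the superscript $0$ refers to $V_{A,B}$.

\begin{theorem}\label{thm:scarf}
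Let $V=V_{A,B}(x)+V_{\rm rat}(z)$, where $V_{\rm rat}$ is a real rational function that has no pole on $[-1,1]$ and vanishes at infinity. Suppose that, for some constant $E_*$, infinitely many of the numbers $(A+\nu)^2+E_*$ are eigenvalues. Then
\[
V=V_{A,B}-2(\ln\cW)'',
\]
where $\cW$ is a Wronskian of finitely many solutions of equations $(H^0-E)^mf=0$. The large eigenvalues are exactly the numbers $(A+\nu)^2$. Their wavefunctions are
\begin{equation}\label{wf}
(1-z)^{\frac12(A-B)}(1+z)^{\frac12(A+B)}\frac{P_\nu(z)}{G(z)},
\end{equation}
where $G$ is a fixed polynomial and $P_\nu$ is a polynomial of degree $\nu+\deg G$.
\end{theorem}

Thus the $P_\nu$ are eigenpolynomials of an exceptional Jacobi operator, and $V$ occurs in the classification of \cite{GGM2}. Conversely, a wavefunction of the form \eqref{wf} has energy $(A+\nu)^2$, as its behaviour at $z=\infty$ shows.

\subsection{Jost solutions}

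We use the variable $\theta=\frac\pi2-x$, so that $z=\cos\theta$. The potential is even, $2\pi$-periodic and meromorphic in $\theta$, and it tends to $0$ as $\Im\theta\to\pm\infty$. Choose $\epsilon>0$ so that the strip $0<\Im\theta\le2\epsilon$ contains no pole. Let
\[
\varphi_0\sim\theta^{\alpha+1/2},\qquad\varphi_\pi\sim(\pi-\theta)^{\beta+1/2}
\]
be the Frobenius solutions at the endpoints. Put $\mu_0=e^{i\pi(\alpha+1/2)}$ and $\mu_\pi=e^{i\pi(\beta+1/2)}$.

For large $\Im\theta$ there is a solution
\[
f(\theta,k)=e^{ik\theta}\Bigl(1+\sum_{m\ge1}c_m(k)e^{im\theta}\Bigr).
\]
The recursion for $c_m$ involves division by $m(m+2k)$. So $f$ is meromorphic in $k$, with at most simple poles at $k=-\frac12,-1,\dots$. Moreover $f=e^{ik\theta}(1+o(1))$ for $|\arg k|<\pi$, uniformly for large $\Im\theta$. We put $g(\theta,k)=f(-\theta,k)$.

Let $\hat w(\theta,k)$ be the formal Riccati solution of Lemma~\ref{lem:gev}. The spectral hypothesis enters only through the following fact:
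\begin{equation}\label{per}
\text{the formal series}\quad\hat\Pi(k)=\exp\int_{i\epsilon}^{2\pi+i\epsilon}(\hat w-ik)\,d\theta\quad\text{converges.}
\end{equation}
To see this, note that a wavefunction is $(1-z)^{(A-B)/2}(1+z)^{(A+B)/2}$ times a function holomorphic inside the ellipse corresponding to $\Im\theta=2\epsilon$. Along $\Im\theta=\epsilon$ it is therefore multiplied by a fixed constant over one period. It is of type $-$ on that line, by Lemma~\ref{lem:wkb}(b),(d). By Lemma~\ref{lem:gev}(a), $\hat\Pi(-k)$ is the asymptotic expansion of a constant times $e^{2\pi ik}$ along the eigenvalues. On our sequence,
\[
e^{2\pi ik}=e^{2\pi iA}\exp\bigl[2\pi i\bigl(k-\sqrt{k^2-E_*}\bigr)\bigr],
\]
and the right side is holomorphic at $k=\infty$. This proves \eqref{per}.

\subsection{Absence of monodromy}\label{sec:mono}

Modulo $2\pi$, the poles lie on finitely many vertical lines $\ell$. Fix one of them, and let $\theta_\ell$ be its point at height $\epsilon$. Continue $f$ downwards, and $g$ upwards, in the pole-free vertical strips to the left and to the right of $\ell$. This gives four solutions $f_L$, $f_R$, $g_L$, $g_R$ in the horizontal strip $0<\Im\theta<2\epsilon$.

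\begin{proposition}\label{prop:mono}
For every $\ell$ one has $f_L=f_R$.
\end{proposition}

\begin{proof}
For $p,q\in\{L,R\}$ put $w_{pq}=W(g_q,f_p)/(2ik)$. These functions are holomorphic and $O(e^{C|k|})$ for $|\arg k|<\pi$.

Consider straight lines of direction $ie^{i\phi}$ with $|\phi|<\phi_0$, where $\phi_0$ is small. If $|\arg k+\phi|\le\frac\pi2$, Lemma~\ref{lem:wkb}(b) carries the asymptotics of $f$ down such a line, and those of $g$ up it, as long as no pole is met. For $\phi>0$, the line through $\theta_\ell$ passes to the left of the poles on $\ell$ above $\theta_\ell$, and to the right of those below. Hence
\[
\begin{aligned}
w_{LR}&\to1\quad\text{in }S_1=\{-\tfrac\pi2-\phi_0<\arg k<\tfrac\pi2\},\\
w_{RL}&\to1\quad\text{in }S_2=\{-\tfrac\pi2<\arg k<\tfrac\pi2+\phi_0\},
\end{aligned}
\]
while $w_{LL}$ and $w_{RR}$ tend to $1$ in $S_1\cup S_2$.

For $k\in S_1$, form the following loop. Go up the tilted line from $\theta_\ell$, pass above all poles, come down a parallel line in the right strip to height $\epsilon$, and return horizontally to $\theta_\ell$. The solution $f$ is of type $+$ on the first three sides, and $g_R$ is of type $-$ on the fourth. By Lemma~\ref{lem:gev}(b), $w_{RR}/w_{LR}$ has in $S_1$ the Gevrey expansion
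\[
\hat\rho_\ell=\exp\oint(\hat w-ik)\,d\theta,
\]
where the loop runs clockwise around the poles on $\ell$ above $\theta_\ell$. With the opposite tilt, $w_{RL}/w_{LL}$ has the same expansion in $S_2$.

The integral of $\hat w-ik$ over a period lying above all poles is zero, since that contour can be moved to $i\infty$. So $\prod_\ell\hat\rho_\ell=1/\hat\Pi$, the product being taken over one period. This series converges by \eqref{per}. Both $\prod_\ell w_{RR}/w_{LR}$ and $\prod_\ell w_{RL}/w_{LL}$ differ from its sum by $O(e^{-c|k|})$, in sectors of opening greater than $\pi$. By (U1), both equal that sum. Therefore
\[
\prod_\ell w_{LR}=\prod_\ell\frac{w_{LL}w_{RR}}{w_{RL}}\longrightarrow1\qquad\text{in }S_2 .
\]

Each factor on the left is $O(e^{C|k|})$, so each is also bounded below by $e^{-C|k|}$ in $S_2$. The harmonic functions $t^{-1}\ln|w_{LR}(tk)|$, $t\to\infty$, are thus locally bounded in $S_2$. They tend to $0$ for $\Re k>0$, and hence locally uniformly in $S_2$. By \eqref{pl},
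\[
W(g_L,g_R)W(f_L,f_R)=-4k^2(w_{LL}w_{RR}-w_{LR}w_{RL}).
\]
We have just shown that this function is at most $e^{o(|k|)}$ in $S_2$. It is $O(e^{-ck})$ for $k>0$, because $w_{RR}/w_{LR}$ and $w_{RL}/w_{LL}$ have the same Gevrey expansion. By (U1) it vanishes identically, and so does one of the two Wronskians.

We claim that $W(f_L,f_R)\equiv0$ in every case. If $\ell$ contains no real pole, the two Wronskians are complex conjugate for $k>0$, and the claim follows. Otherwise we may assume that $\ell$ passes through $0$, the point $\pi$ being similar. Suppose that $g_L=\lambda g_R$ in the horizontal strip; then $\lambda\to1$ as $k\to+\infty$. Let $\varphi^\uparrow$ and $\varphi^\downarrow=\mu_0^{-2}\varphi^\uparrow$ be the continuations of $\varphi_0$ to the left, above and below $0$. Then
\[
W(\varphi^\uparrow,g_L)=\lambda W(\varphi_0,g_R).
\]
At $-i\epsilon$, both $g_L$ and $g_R$ are $e^{-ik\theta}(1+o(1))$, while $\varphi^\downarrow$ is of type $+$. Hence
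\[
W(\varphi^\downarrow,g_L)/W(\varphi_0,g_R)\to1 .
\]
It follows that $\mu_0^2=1$, that is, $\alpha\in\frac12+\Z$. Since $V$ is even, both Frobenius solutions are then single-valued at $0$. The conjugation argument applies again, and the claim is proved.

Now $f_R=\rho f_L$, where $\rho=w_{RR}/w_{LR}=w_{RL}/w_{LL}\to1$ in $S_1\cup S_2$. The number $\rho$ is an eigenvalue of the monodromy matrix of the loop, which is unimodular and entire in $k^2$. So $\rho+\rho^{-1}$ is an even entire function of $k$ that tends to $2$ in $\Re k\ge0$. By Liouville's theorem, $\rho=1$.
\end{proof}

\subsection{Determination of wavefunctions}

By Proposition~\ref{prop:mono}, $f$ defines a single solution in the horizontal strip, with $f(\theta+2\pi)=e^{2\pi ik}f(\theta)$. It satisfies $f=e^{ik\theta}(1+o(1))$ for $\Re k\ge0$. On $(0,\pi)$ put
\[
h(\theta)=f(-\theta),\quad F_0=W(f,\varphi_0),\quad F_\pi=W(f,\varphi_\pi),\quad\Delta=W(\varphi_0,\varphi_\pi),\quad\Omega=W(f,h).
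\]
Then $\Omega=-2ik(1+o(1))$ for $\Re k\ge0$.

On a short vertical segment issuing from $0$, the potential is a bounded perturbation of $(\alpha^2-\frac14)/\theta^2$. The usual Volterra estimate (see, e.g., \cite{KST}) shows that $\varphi_0$ differs there from the corresponding Bessel solution by $o(|k|^{-\alpha-1/2}e^{|\Im k\theta|})$. The derivative obeys the same bound with an extra factor $|k|$. Evaluating $F_0$ at $i\epsilon$, we find that $F_0$ is asymptotic to a nonzero constant times $k^{1/2-\alpha}$ for $\Re k\ge0$, with the same constant as $F_0^0$. The same argument applies at $\pi$. Thus
\begin{equation}\label{r}
r_0=F_0/F_0^0\to1,\qquad r_\pi=F_\pi/F_\pi^0\to1\qquad(\Re k\ge0).
\end{equation}

For a solution $\psi$ on $(0,\pi)$, define $R_0\psi(\theta)=\psi(-\theta)$ and $R_\pi\psi(\theta)=\psi(2\pi-\theta)$, continuing $\psi$ through the horizontal strip. Both maps reverse the sign of Wronskians, and
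\[
R_0\varphi_0=\mu_0\varphi_0,\qquad R_\pi\varphi_\pi=\mu_\pi^{-1}\varphi_\pi,\qquad R_0f=h,\qquad R_\pi f=e^{2\pi ik}h .
\]
Hence $W(h,\varphi_0)=-\mu_0^{-1}F_0$ and $W(h,\varphi_\pi)=-\mu_\pi e^{-2\pi ik}F_\pi$. By \eqref{pl},
\begin{equation}\label{d1}
\Delta\,\Omega=(\mu_0^{-1}-\mu_\pi e^{-2\pi ik})F_0F_\pi .
\end{equation}
The large eigenvalues are therefore exactly given by $e^{2\pi ik}=\mu_0\mu_\pi=e^{2\pi iA}$, as asserted.

Next apply $R_0$ to the identity $\Delta f=F_\pi\varphi_0-F_0\varphi_\pi$, and take the Wronskian with $\varphi_\pi$. This gives
\[
W(R_0\varphi_\pi,\varphi_\pi)\,F_0=(\mu_0+\mu_\pi e^{-2\pi ik})\Delta F_\pi .
\]
So $F_0(k)F_\pi(-k)/(\mu_0+\mu_\pi e^{-2\pi ik})$ is even in $k$. By \eqref{pl} we also have $F_0(k)F_\pi(-k)-F_0(-k)F_\pi(k)=-2ik\Delta$. Together these yield
\begin{equation}\label{d2}
F_0(k)F_\pi(-k)=\frac{k\,(\mu_0+\mu_\pi e^{-2\pi ik})}{\mu_\pi\sin2\pi k}\,\Delta .
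\end{equation}

Equations \eqref{d1} and \eqref{d2} also hold for $V_{A,B}$. By \eqref{r} and \eqref{d1}, the even function $\Delta/\Delta^0$ tends to $1$ in all directions. By \eqref{d2}, $r_0(k)r_\pi(-k)=\Delta/\Delta^0$. Hence $r_0\to1$ for $\Re k\le0$ as well, and $r_0$ is rational.

Consider the linear map between solution spaces given by
\[
f^0(\theta,\pm k)\mapsto f(\theta,\pm k)/r_0(\pm k).
\]
It has the form $\psi\mapsto a\psi+b\psi'$, where $a$ and $b$ are even and meromorphic in $k$. The possible positions and orders of their poles do not depend on $\theta$. Since $-2ik\varphi_0=F_0(k)f(\theta,-k)-F_0(-k)f(\theta,k)$, the map sends $\varphi_0^0$ to $\varphi_0/(r_0(k)r_0(-k))$.

For $\Re k\ge0$, compute $a$ and $b$ in the basis $f^0,\varphi_0^0$, with $\theta$ on the imaginary axis near $i\epsilon$. The estimates above show that they are holomorphic for large $|k|$, with $a\to1$ and $b=o(1/k)$. They are therefore rational in $E$. After multiplication by a common monic denominator, Lemma~\ref{lem:int} applies. The kernel of $\hat A$ is invariant under $H^0$, so it has a basis of solutions of equations $(H^0-E)^mf=0$. This gives the formula for $V$.

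These solutions continue holomorphically along every path avoiding $\pi\Z$. So the coefficients of $\hat A$ are meromorphic along such paths, and $V$ has at most double poles. For large $E$, every solution lies in the image of $\hat A$. It is therefore meromorphic at the poles of $V_{\rm rat}$, with an order bounded independently of $E$ by the indicial equation.

Divide a wavefunction by the first two factors of \eqref{wf}. The quotient is holomorphic near $[-1,1]$, hence single-valued and meromorphic in the whole $z$-plane. Infinity is a regular singular point, at which the wavefunction behaves as $z^{\pm(A+\nu)}$. So the quotient is a rational function $P_\nu/G$ with a fixed denominator. For large $\nu$ only the upper sign is possible, and this gives the degree of $P_\nu$. Theorem~\ref{thm:scarf} is proved.

\section{Final comments}\label{sec:final}

We have shown that the supersymmetric construction begun in \cite{Q}, taken to arbitrary order, exhausts the rational extensions of the radial oscillator and Scarf I potentials that keep infinitely many levels. The polynomial form of the wavefunctions and the triviality of the monodromy, which were hypotheses in \cite{GGM1,Ob,Z}, follow from the spectrum. So does the evenness of the potential in Corollary~\ref{cor:CV}. This last point is not a consequence of trivial monodromy, since the radial oscillator has monodromy-free extensions that are not even \cite{MR}.

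Which Wronskians have no zeros on the interval is a separate question, studied for instance in \cite{DP,GGM2}. We have not added to it.

Two refinements remain open. For a half-line potential that is not even, Theorem~\ref{thm:osc} requires a whole progression of levels, and we do not know whether infinitely many congruent levels suffice. In Theorem~\ref{thm:scarf}, we have not treated terms $V_{\rm rat}$ that grow as $z\to\infty$.

\appendix

\section{WKB estimates}

\begin{lemma}\label{lem:wkb}
\begin{itemize}
\item[(a)] Let $V=x^2+O(1/x)$ be rational, possibly complex, and let $\psi\sim x^{(E-1)/2}e^{-x^2/2}$ at $+\infty$. Then $\psi$ and $\psi'$ have order at most $1$ in $E$. If $\psi$ is continued along a pole-free half-line $x+[0,\infty)$, then for $E\notin[0,\infty)$ and $\kappa=\sqrt{-E}$,
\[
\Gamma\bigl(\tfrac12-\tfrac E4\bigr)\psi=\sqrt{2\pi/\kappa}\,e^{-\kappa x}(1+o(1)),\qquad\psi'/\psi=-\kappa(1+o(1)),
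\]
locally uniformly in $x$.
\item[(b)] Let $V$ be holomorphic near a segment $[x_1,x_2]$ with $\Im(k(x_2-x_1))\le0$. If $f$ and $f'/(ik)$ are both $a(k)e^{ikx}(1+o(1))$ at $x_1$, the same holds on the whole segment. This remains true with $-k$ in place of $k$.
\item[(c)] Along a fixed pole-free path, the norm of the Cauchy data changes by a factor of at most $e^{C|k|}$.
\item[(d)] For $k\to+\infty$, a nonzero real solution is of type $-$ at points slightly above a regular real point, and of type $+$ at points slightly below it.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), put $p=\sqrt{x^2-E}$. On the half-line, $\Re p>0$ and $|p|^2\ge c(|x|^2+|E|)$. The variation of the error-control function in \cite[Ch.~6, \S11]{Ol} is bounded by
\[
C\int\Bigl(\frac1{|p|^3}+\frac1{(1+|x|)|p|}\Bigr)|dx|=O\bigl(|E|^{-1/2}\ln|E|\bigr).
\]
Hence $\psi=p^{-1/2}e^{-S}(1+o(1))$ and $\psi'/\psi=-p(1+o(1))$, where
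\[
S=\tfrac12xp-\tfrac12E\ln\tfrac{x+p}2+\tfrac14E .
\]
For bounded $x$ we have $S=\kappa x+s\ln s-s+o(1)$ with $s=-E/4$, and Stirling's formula gives the result. For arbitrary $\arg E$, the same approximation holds on $x\ge2|E|^{1/2}$. Gronwall's inequality then gives the bound $\exp(C|E|\ln|E|)$ at a fixed point.

For (b), use the Volterra equation with kernel $k^{-1}\sin k(x-t)\,V(t)$. After division of the solution by $e^{ikx}$, this kernel is $O(1/k)$. Part (c) is Gronwall's inequality. For (d), real Cauchy data have components of equal size along $e^{ikx}$ and $e^{-ikx}$. The same Volterra equation shows that the growing component dominates off the real axis.
\end{proof}

We say that $F(k)$ has the \emph{Gevrey expansion} $\sum a_nk^{-n}$ on an unbounded set if, for large $|k|$ in that set and all $N\ge1$,
\[
\Bigl|F-\sum_{n<N}a_nk^{-n}\Bigr|\le C(CN/|k|)^N .
\]
Such expansions can be multiplied, exponentiated, and inverted when $a_0\ne0$. A convergent series is the Gevrey expansion of its sum. If the expansion is zero, taking $N$ proportional to $|k|$ gives $F=O(e^{-c|k|})$.

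\begin{lemma}\label{lem:gev}
Let $\hat w(x,k)=ik+\sum_{n\ge1}w_n(x)k^{-n}$ be the formal solution of $w'+w^2=V-k^2$. Its coefficients are differential polynomials in $V$ without constant term.
\begin{itemize}
\item[(a)] If $f$ is of type $\pm$ on a compact pole-free set, then $f'/f\mp ik$ has the Gevrey expansion $\hat w(x,\pm k)\mp ik$, uniformly on that set.
\item[(b)] Let a pole-free loop $\cC$ consist of an arc $\cC_1$ from $x_1$ to $x_2$ and an arc $\cC_2$ back to $x_1$, which may reduce to a point. Let $f$ be of type $+$ along $\cC_1$ and $g$ of type $-$ along $\cC_2$. Then $W(f,g)|_{x_2}/W(f,g)|_{x_1}$ has the Gevrey expansion $\exp\oint_\cC(\hat w-ik)\,dx$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to treat the sign $+$. The function $v=f'/f-ik$ is a fixed point of
\[
\mathcal Tv=(V-v'-v^2)/(2ik).
\]
From $v=o(k)$ and Cauchy's estimate we get $v=o(1)$ in a smaller neighbourhood. Suppose that the neighbourhood is shrunk by a distance $d$. On functions bounded by $1$, the map $\mathcal T$ then has bound and Lipschitz constant at most $C/(d|k|)$. Take $N$ steps with $d$ proportional to $1/N$. For $|k|\ge CN$, all the iterates $\mathcal T^n0$, $n\le N$, are bounded by $1$, and
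\[
|v-\mathcal T^N0|\le(CN/|k|)^N .
\]
Now $\mathcal T^N0$ is a polynomial in $1/k$ that agrees with $\hat w-ik$ through order $k^{-N}$. It is bounded by $1$ for all complex $|k|\ge CN$. Cauchy's estimate in $1/k$ gives the required inequality for $|k|\ge2CN$. It also gives $|w_n|\le(Cn)^n$, from which the inequality for $|k|\le2CN$ follows.

(b) With $w^+=f'/f$ and $w^-=g'/g$, the ratio equals
\[
\frac{(w^+-w^-)(x_2)}{(w^+-w^-)(x_1)}\exp\Bigl(\int_{\cC_1}w^+\,dx-\int_{\cC_2}w^-\,dx\Bigr).
\]
Insert the expansions $\hat w^\pm=\hat w(x,\pm k)$ from (a). On $\cC_2$ use the identity $-\hat w^-=\hat w^++(\ln(\hat w^+-\hat w^-))'$, obtained by subtracting the two Riccati equations.
\end{proof}

\section{Uniqueness theorems}\label{app:B}

The following known results were used. All functions are holomorphic for large $|t|$ in the regions named.

\begin{itemize}
\item[(U1)] Suppose that $|F(t)|\le e^{o(|t|)}$ in a sector of opening greater than $\pi$, and that $F=O(e^{-c|t|})$ on one interior ray. Then $F\equiv0$. Indeed, the indicator of $F$ is nonpositive and trigonometrically convex, so it is negative throughout the sector. On an arc longer than $\pi$ this is impossible unless $F\equiv0$ \cite[Ch.~I]{Le}.

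\item[(U2)] (Carlson \cite[Ch.~9]{Bo}.) Let $F$ be holomorphic and of exponential type in $\Re t\ge0$, with $F(iy)=O(e^{b|y|})$ for some $b<\pi$. If $F(n)=0$ for $n=0,1,2,\dots$, then $F\equiv0$.

\item[(U3)] (Relative Watson lemma of Malgrange and Ramis \cite{MaR}.) Let $F_0$ and $F_1$ be $O(e^{-c|t|})$ in two overlapping sectors whose union has opening greater than $\pi$. If $F_0-F_1=O(e^{-c|t|^2})$ in the overlap, then $F_0$ and $F_1$ are $O(e^{-c'|t|^2})$ in closed subsectors.
\end{itemize}

\end{document}
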